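\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\NS}{\operatorname{NS}}

\begin{document}

\title[Complete families of abelian surfaces]{On complete families of abelian surfaces with a very ample polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $d_1\mid d_2$ be positive integers with $d_1d_2\geq 5$, and let $\calV(d_1,d_2)$ be the moduli space of complex abelian surfaces with a very ample polarization of type $(d_1,d_2)$. This threefold contains a complete curve precisely when there is a non-isotrivial family of abelian surfaces of this type in projective space whose base is complete and whose members are all smooth. The study of complete families of smooth projective varieties goes back to the case of curves (cf.~\cite{Ha}, \cite{CR}).

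If the polarization is only required to be ample, complete curves are plentiful, because the Satake boundary has codimension two. For $d_1\leq 2$, however, very ampleness fails along a divisor, and this argument breaks down. The same difficulty arises for polarized K3 surfaces. Borcherds, Katzarkov, Pantev and Shepherd-Barron showed that these admit no non-isotrivial complete family in degree $2$, and constructed one in degree $28$ \cite{BKPS}. Debarre and Macr\`i extended the construction to all even degrees $\geq 124$ and to some smaller ones \cite{DM}. For embedded abelian surfaces with $d_1\leq 2$ we know only of results concerning particular small types. For instance, the surfaces of type $(1,5)$ are parametrized by the complement of a surface in $\PP^3$ (see \cite{HM}, \cite{BHM}), so that they admit no such family.

Here we decide the question for every type. We show that $\calV(d_1,d_2)$ contains a complete curve with exactly ten exceptions:
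\begin{equation}\label{list}
(1,5),\ (1,6),\ (1,7),\ (1,8),\ (1,9),\ (1,10),\ (1,12),\qquad (2,4),\ (2,6),\ (2,8)
\end{equation}
(see Theorem \ref{main}). Thus for type $(1,d)$ the answer is positive if and only if $d=11$ or $d\geq 13$. The curves are found on Hilbert modular surfaces. For the exceptions we follow the idea of \cite{BKPS} that a Borcherds product with a suitable divisor forces a family to degenerate. We use the lifting of Jacobi forms in the version of Gritsenko and Nikulin. Products of the kind we need occur in their work on Kac--Moody algebras \cite{GN1}, \cite{GN2}, and we claim no novelty for these forms themselves. For type $(1,12)$ the product has a pole in $\calV(1,12)$, which requires an additional argument.

Borcherds products can also be used to construct complete curves. By means of the duality theorem of \cite{Bo2} we find modular functions which are constant on each component of the locus where very ampleness fails. Their level surfaces are swept out by complete curves. It follows that for $d\geq 250$ a complete curve passes through the general point of $\calV(1,d)$ (Theorem \ref{general}). At the end of section \ref{sec4} we write down such a function for $d=19$.

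\section{Humbert surfaces}\label{sec2}

All varieties are defined over $\C$. For a positive integer $d$ we write $\calA_d=K(d)\backslash\H_2$ for the moduli space of abelian surfaces $A$ with a polarization $h$ of type $(1,d)$. Here $K(d)$ is the paramodular group and $\H_2$ the Siegel upper half space. The Satake compactification $\calA_d^*$ is a normal projective threefold whose boundary has dimension one. Modular forms of sufficiently divisible weight $w>0$ are the sections of an ample line bundle $\lambda^w$ on $\calA_d^*$.

The lattice $H^2(A,\Z)$ is a sum of three hyperbolic planes, and $h$ is a primitive vector with $h^2=2d$. To $x\in H^2(A,\Z)$ we attach the invariants
\[
\Delta(x)=(x\cdot h)^2-2d\,x^2,\qquad r(x)=x\cdot h \pmod{2d}.
\]
They only depend on $x$ modulo $\Z h$. If $\Delta(x)>0$, then $x$ is algebraic along a divisor $x^\perp$ of $\H_2$. In the coordinates $\left(\begin{smallmatrix}\tau&z\\ z&\omega\end{smallmatrix}\right)$, the divisor $n\tau+rz+dm\omega=0$ belongs to a class with invariants $(r^2-4dnm,\pm r)$. For these facts we refer to \cite{GH} and \cite{GN1}, section 1.3.

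For $\Delta>0$ with $\Delta\equiv r^2\pmod{4d}$ we let $H(\Delta,r)\subset\calA_d$ be the set of all $(A,h)$ such that $\NS(A)$ contains a class with invariants $(\Delta,r)$. This is a non-empty finite union of irreducible surfaces. Note that we do not require the class to be primitive, so that
\begin{equation}\label{incl}
H(\Delta,r)=H(\Delta,-r),\qquad H(\Delta,r)\subset H(\nu^2\Delta,\nu r)\quad(\nu\geq 1).
\end{equation}

An elliptic curve of degree $s$ on $A$ has the invariants $(s^2,s)$. Conversely, if $x\in \NS(A)$ has these invariants, we may add a multiple of $h$ to achieve $x\cdot h=s$. Then $x^2=0$, so $x$ is a positive multiple of the class of an elliptic curve \cite{Ka}. Hence
\[
\calE_{d,k}=\bigcup_{1\leq s\leq k}H(s^2,s)
\]
is the locus of surfaces containing an elliptic curve of degree at most $k$. We put $\calU_{d,k}=\calA_d\setminus\calE_{d,k}$.

By Reider's theorem \cite{Re}, an ample line bundle $L$ on an abelian surface with $L^2\geq 10$ is very ample if and only if there is no elliptic curve $E$ with $L\cdot E\leq 2$. If $L^2\leq 8$, then $h^0(L)\leq 4$ and $L$ is never very ample. A polarization of type $(d_1,d_2)$ is $d_1$ times a polarization of type $(1,d_2/d_1)$. This gives the following description.

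\begin{lem}\label{reider}
Suppose that $d_1d_2\geq 5$, and put $d=d_2/d_1$. Then
\[
\calV(d_1,d_2)=\begin{cases}
\calU_{d,2},& d_1=1,\\
\calU_{d,1},& d_1=2,\\
\calA_d,& d_1\geq 3.
\end{cases}
\]
\end{lem}

The geometry of $H(\Delta,r)$ depends on whether $\Delta$ is a square.

\begin{lem}\label{square}
If $\Delta$ is a square, then $H(\Delta,r)$ contains no complete curve. If $\Delta$ is not a square, then the closure of $H(\Delta,r)$ in $\calA_d^*$ meets the boundary in a finite set, and $H(\Delta,r)$ contains complete curves.
\end{lem}

\begin{proof}
Let $x$ have the invariants $(\Delta,r)$. The rational plane spanned by $h$ and $x$ has Gram determinant $-\Delta$. Thus it is isotropic if and only if $\Delta$ is a square.

Suppose that $\Delta$ is a square. Then every surface in $H(\Delta,r)$ contains an elliptic curve. A complete curve in $H(\Delta,r)$ gives rise, after a finite base change, to a non-isotrivial polarized abelian scheme over a smooth complete curve. Its very general fiber, and hence its geometric generic fiber, is not simple. After a further base change the generic fiber is isogenous to a product of two elliptic curves. These have good reduction everywhere, so their $j$-invariants are constant. Therefore almost all fibers lie in a single isogeny class. This is impossible, since an isogeny class is countable.

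Now suppose that $\Delta$ is not a square. The orthogonal complement of $h$ and $x$ has signature $(2,2)$ and non-square determinant, so it contains no rational isotropic plane. Hence the quotient of $x^\perp$ by its stabilizer in $K(d)$ is a Hilbert modular surface, whose Baily--Borel boundary is finite. Its map to $\calA_d$ extends to the compactifications \cite{KK}. This proves the finiteness assertion. A general hyperplane section of the closure of $H(\Delta,r)$ therefore avoids the boundary.
\end{proof}

We now look for Hilbert modular surfaces which do not meet $\calE_{d,k}$. Let $k\geq 1$. We call a triple $(a,b,c)$ of positive integers {\em admissible} for $(d,k)$, if
\[
d=a+kb+k^2c
\]
and $b^2-4ac$ is positive and not a square. To such a triple we attach
\begin{equation}\label{inv}
r=b+2kc,\qquad \Delta=b^2-4ac=r^2-4dc.
\end{equation}

\begin{prop}\label{disjoint}
If $(a,b,c)$ is admissible for $(d,k)$, then $H(\Delta,r)$ is contained in $\calU_{d,k}$. In particular, $\calU_{d,k}$ contains a complete curve.
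\end{prop}

\begin{proof}
Let $(A,h)\in H(\Delta,r)$. There is an $x\in\NS(A)$ with $x\cdot h=r$ and $\Delta(x)=\Delta$. By (\ref{inv}) we have $x^2=2c$. For $y=h-kx$ we find
\[
y^2=2(d-kr+k^2c)=2a,\qquad x\cdot y=r-2kc=b.
\]
On an abelian surface, a class of positive square is ample as soon as it has positive intersection with some ample class. So $x$ is ample, and then so is $y$. Every curve $E$ on $A$ therefore satisfies $h\cdot E=k\,x\cdot E+y\cdot E\geq k+1$. The last assertion follows from Lemma \ref{square}.
\end{proof}

\begin{cor}\label{exist}
If $d>2k(k+1)$ or $d=k^2+3k+1$, then $\calU_{d,k}$ contains a complete curve.
\end{cor}

\begin{proof}
In the second case the triple $(1,3,1)$ is admissible. In the first case we write $d=a+kb+k^2$ with $1\leq a\leq k$. Then $b\geq k+2\geq a+2$, and therefore
\[
(b-2)^2<b^2-4a<b^2.
\]
Since $b^2-4a\equiv b\pmod 2$, this number is not a square. Thus $(a,b,1)$ is admissible.
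\end{proof}

\section{Weak Jacobi forms}\label{sec3}

We write $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi i z}$. Let $J_d$ be the space of weak Jacobi forms
\[
\phi(\tau,z)=\sum_{n\geq 0}\sum_{r\in\Z}c(n,r)q^n\zeta^r
\]
of weight $0$ and index $d$. It has a finite basis of forms with integral coefficients (\cite{EZ}, \S 9). The coefficient $c(n,r)$ only depends on $\Delta=r^2-4dn$ and on $\pm r$ modulo $2d$. We also denote it by $C(\Delta,r)$, and call it {\em singular} if $\Delta>0$. Every singular coefficient is represented by a $c(n,r)$ with
\begin{equation}\label{range}
0\leq r\leq d,\qquad 4dn<r^2.
\end{equation}
A non-zero element of $J_d$ has a non-zero singular coefficient, since there are no non-zero holomorphic Jacobi forms of weight $0$ and positive index.

Most of our examples are built from the odd theta function
\[
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq 1}(1-q^n\zeta)(1-q^n\zeta^{-1})(1-q^n),
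\]
which has weight $1/2$ and index $1/2$ (see \cite{GN1}, Example 1.5). We abbreviate $\vartheta_\nu=\vartheta(\tau,\nu z)$. With the standard generators $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ and $\phi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ of \cite{EZ} we put
\[
\phi_2=\frac{\phi_{0,1}^2-E_4\phi_{-2,1}^2}{24},\qquad
\phi_3=\frac{\vartheta_2^2}{\vartheta_1^2},\qquad
\phi_4=\frac{\vartheta_3}{\vartheta_1},\qquad
\phi_6=\frac{\vartheta_4}{\vartheta_2}.
\]
Then $\phi_m$ belongs to $J_m$, has rational coefficients, and satisfies
\begin{equation}\label{start}
\phi_m=\zeta+(12/m-2)+\zeta^{-1}+O(q).
\end{equation}

\begin{lem}\label{basic}
For $m\in\{2,3,4\}$ the only non-zero singular coefficients of $\phi_m$ are $C(1,\pm1)$. All non-zero singular coefficients of $\phi_6$ have $\Delta=1$.
\end{lem}

\begin{proof}
For $m\leq 4$ the range (\ref{range}) contains no pair with $n\geq 1$, so the assertion follows from (\ref{start}). For $m=6$ the pairs with $n\geq 1$ are $(n,r)=(1,5)$ and $(1,6)$. The first has $\Delta=1$. The coefficient of $q$ in $\phi_6$ equals
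\[
(\zeta+\zeta^{-1})(\zeta^2+\zeta^{-2}-\zeta^4-\zeta^{-4}),
\]
which shows that $c(1,6)=0$.
\end{proof}

For $5\leq d\leq 10$ we define $\psi_d=\phi_m\phi_{m'}\in J_d$ according to the following table. The last row is computed from (\ref{start}).
\[
\begin{array}{l||c|c|c|c|c|c}
d & 5&6&7&8&9&10\\ \hline\hline
(m,m') & (2,3)&(3,3)&(3,4)&(4,4)&(3,6)&(4,6)\\ \hline
c(0,0) & 10&6&4&3&2&2
\end{array}
\]

\begin{prop}\label{products}
Let $5\leq d\leq 10$. If $C(\Delta,r)$ is a non-zero singular coefficient of $\psi_d$, then $H(\Delta,r)\subset H(4,2)$.
\end{prop}

\begin{proof}
Let $q^{n_1}\zeta^{r_1}$ and $q^{n_2}\zeta^{r_2}$ be monomials occurring in $\phi_m$ and $\phi_{m'}$. By the Cauchy--Schwarz inequality and Lemma \ref{basic} we have
\[
\frac{(r_1+r_2)^2}{d}\leq\frac{r_1^2}{m}+\frac{r_2^2}{m'}\leq 4(n_1+n_2)+\frac1m+\frac1{m'}.
\]
Hence $\Delta\leq d^2/(mm')<5$, and $\Delta$ equals $1$ or $4$. Put $u=r$ in the first case and $u=r/2$ in the second. Then $u^2\equiv 1\pmod d$, and $H(\Delta,r)\subset H(4,2u)$ by (\ref{incl}). So it is enough to show that $u\equiv\pm1\pmod d$.

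For $d\neq 8$ this holds because $(\Z/d\Z)^*$ is cyclic. Let $d=8$. If $\Delta=1$, then $u^2\equiv 1\pmod{32}$, and again $u\equiv\pm1\pmod 8$. The only remaining possibility is the coefficient $C(4,\pm 6)=c(1,6)$. By Lemma \ref{basic}, the coefficients of $q^0$ and $q^1$ in $\phi_4$ have degree at most $1$ and $4$ in $\zeta$. Thus $q\zeta^6$ does not occur in $\psi_8=\phi_4^2$.
\end{proof}

In index $12$ we use the form
\[
\psi_{12}=\frac{\vartheta_5}{\vartheta_1}=(\zeta^2+\zeta+1+\zeta^{-1}+\zeta^{-2})\prod_{n\geq 1}\frac{(1-q^n\zeta^5)(1-q^n\zeta^{-5})}{(1-q^n\zeta)(1-q^n\zeta^{-1})}.
\]
The pairs with $n\geq 1$ in the range (\ref{range}) have $n=1$, $r\geq 7$, or $n=2$, $r\geq 10$. The coefficient of $q$ in $\psi_{12}$ has the leading term $-\zeta^7$, and the coefficient of $q^2$ has degree at most $8$ in $\zeta$. This proves the next lemma.

\begin{lem}\label{twelve}
The form $\psi_{12}\in J_{12}$ has $c(0,0)=1$. Its non-zero singular coefficients are
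\[
C(1,\pm1)=C(4,\pm 2)=1,\qquad C(1,\pm 7)=-1.
\]
\end{lem}

\bigskip

For large index we need Jacobi forms whose singular coefficients are supported on a prescribed set. Here it is better to work with vector valued modular forms. By the theta decomposition (\cite{EZ}, \S 5), the assignment
\[
\phi\mapsto (f_r)_{r\bmod 2d},\qquad f_r=\sum_\Delta C(\Delta,r)q^{-\Delta/4d},
\]
identifies Jacobi forms of weight $0$ and index $d$ with modular forms of weight $-1/2$ for a Weil representation $\rho_d$ on $\C[\Z/2d\Z]$. On both sides a pole at the cusp is allowed. Let $M_d$ be the space of holomorphic modular forms of weight $5/2$ for the dual representation. The components of $g\in M_d$ satisfy $g_r=g_{-r}$ and have expansions
\[
g_r=\sum_{\substack{\Delta\geq 0\\ \Delta\equiv r^2\;(4d)}}B(\Delta,r)q^{\Delta/4d}.
\]
We use the following theorem of Borcherds (\cite{Bo2}, Theorem 3.1). A finitely supported family of numbers $C(\Delta,r)=C(\Delta,-r)$, where $\Delta\geq 0$ and $\Delta\equiv r^2\pmod{4d}$, gives the coefficients with $\Delta\geq 0$ of such a form of weight $-1/2$ if and only if
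\begin{equation}\label{dual}
\sum_{r\bmod 2d}\;\sum_{\Delta\geq 0}C(\Delta,r)B(\Delta,r)=0\qquad\text{for all $g\in M_d$.}
\end{equation}

\begin{prop}\label{obstruction}
Let $P$ be a set of more than $d+1$ pairs $(\Delta,r)$ with $0<r\leq d$, $0<\Delta<r^2$ and $\Delta\equiv r^2\pmod{4d}$. Then there is a non-zero $\phi\in J_d$ with rational coefficients such that $c(0,0)=0$ and all non-zero singular coefficients are of the form $C(\Delta,\pm r)$ with $(\Delta,r)\in P$.
\end{prop}

\begin{proof}
Each of the components $g_0,\dots,g_d$ of $g\in M_d$ has exactly one possible exponent in $[0,1)$. If the corresponding $d+1$ coefficients vanish, then $g/\eta^{24}$ is a holomorphic modular form of negative weight, hence zero. Here $\eta$ is the Dedekind eta function. Thus $\dim M_d\leq d+1$.

It follows that (\ref{dual}) has a non-zero solution supported on the pairs $(\Delta,\pm r)$ with $(\Delta,r)\in P$. The corresponding Jacobi form is weak. Indeed, a term $q^n\zeta^{r'}$ with $n<0$ and $r'\equiv\pm r\pmod{2d}$, where $0\leq r\leq d$, would have $\Delta>r'^2\geq r^2$. So the subspace of $J_d$ defined by our vanishing conditions is non-zero. Since $J_d$ has a basis with integral coefficients, this subspace is defined over $\Q$.
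\end{proof}

\section{Borcherds products and complete curves}\label{sec4}

We recall the Borcherds lifting (\cite{Bo1}, Theorem 13.3) in the form given in \cite{GN1}, Theorem 2.1 (see also \cite{GPY}, Theorem 3.3). The integer $N$ below serves to clear denominators and to remove the multiplier system.

\begin{thm}\label{borcherds}
Let $\phi\in J_d$ have rational coefficients, and let $N$ be a sufficiently divisible positive integer. There is a non-zero meromorphic function $\Psi(\phi)$ on $\H_2$ with the following properties:

1. $\Psi(\phi)$ is a modular form for $K(d)$ of weight $Nc(0,0)/2$ with trivial character.

2. All zeros and poles of $\Psi(\phi)$ lie on the divisors $x^\perp$. If $x$ is primitive modulo $\Z h$ and has the invariants $(\Delta,r)$, then the order of $\Psi(\phi)$ along $x^\perp$ is
\[
N\sum_{\nu\geq 1}C(\nu^2\Delta,\nu r).
\]
\end{thm}

In particular, the zeros of $\Psi(\phi)$ lie on those $H(\Delta,r)$ for which $C(\Delta,r)>0$, and the poles lie on those for which $C(\Delta,r)<0$. We can now prove the classification.

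\begin{thm}\label{main}
Let $d_1\mid d_2$ and $d_1d_2\geq 5$. The moduli space $\calV(d_1,d_2)$ contains a complete curve if and only if $(d_1,d_2)$ is not one of the ten types (\ref{list}). For the nine types in (\ref{list}) other than $(1,12)$ it is quasi-affine.
\end{thm}

\begin{proof}
We use Lemma \ref{reider}. The intersection of two general hyperplane sections of $\calA_d^*$ is a complete curve in $\calA_d$. By Corollary \ref{exist}, there are complete curves in $\calU_{d,1}$ for $d\geq 5$, and in $\calU_{d,2}$ for $d=11$ and $d\geq 13$. This covers all types outside (\ref{list}).

Let $d\in\{2,3,4\}$. By (\ref{start}) and Lemma \ref{basic}, the form $\Psi(\phi_d)$ has positive weight and neither zeros nor poles on $\calU_{d,1}$. By Proposition \ref{products} and the table preceding it, the same holds for $\Psi(\psi_d)$ on $\calU_{d,2}$ if $5\leq d\leq 10$. In these nine cases an ample line bundle $\lambda^w$ becomes trivial on $\calV(d_1,d_2)$. Hence this variety is quasi-affine, and it contains no complete curve.

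Finally, suppose that $Y\subset\calU_{12,2}$ is an irreducible complete curve. By Lemma \ref{twelve}, the form $\Psi(\psi_{12})$ has weight $w>0$, and all its zeros lie on $\calE_{12,2}$. So $1/\Psi(\psi_{12})$ is a regular section of $\lambda^{-w}$ over $\calU_{12,2}$, and it vanishes only on $H(1,7)$. Since $\lambda^{-w}$ has negative degree on $Y$, this section vanishes identically on $Y$. Thus $Y\subset H(1,7)$, which contradicts Lemma \ref{square}.
\end{proof}

We have not determined whether $\calV(1,12)$ is quasi-affine.

A non-isotrivial family of smooth abelian surfaces in projective space over a complete base gives a complete curve in some $\calV(d_1,d_2)$. Conversely, a complete curve in $\calV(d_1,d_2)$ has a finite cover $Y$ which carries an abelian scheme $\pi:\calX\to Y$ and a line bundle $\calL$ inducing the polarization. After twisting $\calL$ by a line bundle from $Y$ we may assume that $\pi_*\calL$ is globally generated. The sections of $\calL$ then embed all fibers in one projective space. Since a surface of type $(d_1,d_2)$ has degree $2d_1d_2$, Theorem \ref{main} has the following consequence.

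\begin{cor}
The smallest degree of the members of a non-isotrivial complete family of smooth abelian surfaces in projective space is $18$. If the hyperplane class is required to be primitive, it is $22$.
\end{cor}

\bigskip

The curves in Proposition \ref{disjoint} lie on finitely many surfaces and parametrize abelian surfaces with real multiplication. To leave these surfaces we use Borcherds products of weight $0$.

\begin{lem}\label{level}
Let $F$ be a non-constant rational function on $\calA_d$. Suppose that all its poles lie on surfaces $H(\Delta,r)$ attached to admissible triples for $(d,k)$. Then there is a dense Zariski open subset of $\calU_{d,k}$ each of whose points lies on a complete curve in $\calU_{d,k}$.
\end{lem}

\begin{proof}
Let $D$ be the closure in $\calA_d^*$ of the union of these surfaces, and put $W=\calA_d^*\setminus\calU_{d,k}$. By Proposition \ref{disjoint} and Lemma \ref{square}, the set $D\cap W$ is finite. Since $\calA_d^*$ is normal and its boundary has codimension two, $F$ is regular on $\calA_d^*\setminus D$.

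Let $W_0$ be a two-dimensional component of $W$. The pullback of $F$ to the normalization of $W_0$ is regular outside a finite set. It is therefore regular everywhere, and so it is constant. On a component of $W$ of dimension one, $F$ is constant or has finite fibers. Hence there is a finite set $\Sigma\subset\C$ such that for $t\notin\Sigma$ the closure $S_t$ of
\[
\{p\in\calA_d^*\setminus D;\quad F(p)=t\}
\]
meets $W$ in only finitely many points.

Now let $p\in\calU_{d,k}\setminus D$ be a point with $t=F(p)\notin\Sigma$. Then $S_t$ is a projective surface containing $p$. We cut it by a general hypersurface of large degree through $p$. This hypersurface avoids the finite set $S_t\cap W$, and we get a complete curve in $\calU_{d,k}$ through $p$.
\end{proof}

\begin{thm}\label{general}
Let $k\geq 1$. If $d$ is sufficiently large, then the general point of $\calU_{d,k}$ lies on a complete curve in $\calU_{d,k}$. For $k\leq 2$ this holds for all $d\geq 250$. In particular, for $d\geq 250$ the general abelian surface of type $(1,d)$ is a member of a non-isotrivial complete family of smooth surfaces in projective space.
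\end{thm}

\begin{proof}
Since $\calU_{d,2}$ is open and dense in $\calU_{d,1}$, we may assume that $k\geq 2$. We count admissible triples. Fix a positive integer $c$ with $k^2c\leq d$, and let $r$ be an integer with
\begin{equation}\label{interval}
2\sqrt{dc}<r<d/k+kc.
\end{equation}
Then $r\leq d$, the numbers $a=d-kr+k^2c$ and $b=r-2kc$ are positive, and $\Delta=r^2-4dc$ satisfies $0<\Delta<r^2$. So $(a,b,c)$ is admissible unless $\Delta$ is a square. If $\Delta$ is a square, then $u=(r-\sqrt\Delta)/2$ is a positive integer less than $\sqrt{dc}$, and $r=u+dc/u$. Thus at most $\sqrt{dc}$ of the integers in (\ref{interval}) have to be discarded.

If $c$ runs from $1$ to $c_0$, where $k^2c_0\leq d$, we obtain a set $P$ of at least
\begin{equation}\label{count}
\sum_{c=1}^{c_0}\left(d/k+kc-1-3\sqrt{dc}\right)
\end{equation}
distinct pairs $(\Delta,r)$ attached to admissible triples. For $c_0=k+1$ and large $d$ this number exceeds $d+1$. For $k=2$ we take $c_0=5$. Then (\ref{count}) is greater than $\frac52 d+25-25.15\sqrt d$, which exceeds $d+1$ for all $d\geq 250$.

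Let $\phi$ be the Jacobi form given by Proposition \ref{obstruction}, and put $F=\Psi(\phi)$. Since $c(0,0)=0$, this is a rational function on $\calA_d$. Its poles lie on the surfaces $H(\Delta,r)$ with $(\Delta,r)\in P$. Choose a non-zero singular coefficient $C(\Delta,r)=c(n,r)$ of $\phi$ with $\Delta$ maximal. The divisor $n\tau+rz+d\omega=0$ belongs to a primitive class, and $F$ has order $NC(\Delta,r)\neq 0$ along it. So $F$ is not constant, and Lemma \ref{level} applies.
\end{proof}

\bigskip

We close with two examples. For $(d,k)=(11,2)$ the admissible triple $(1,3,1)$ gives the surface $H(5,7)$. It parametrizes abelian surfaces with two principal polarizations $x$, $y$ such that $x\cdot y=3$, that is, with real multiplication by the ring of integers of $\Q(\sqrt5)$. The polarization $h=2x+y$ has type $(1,11)$ and is very ample at every point of $H(5,7)$. Any complete curve on this surface gives a family of degree $22$.

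The bound $250$ in Theorem \ref{general} comes from crude estimates, and Lemma \ref{level} can apply for much smaller $d$. Let $(d,k)=(19,2)$, and consider
\[
\phi=\frac{\vartheta_1^5\,\vartheta_2^6\,\vartheta_3}{\eta^{12}}\in J_{19}.
\]
From the product expansion of $\vartheta$ we find, in decreasing powers of $\zeta$,
\[
\phi=(\zeta^{10}-5\zeta^9+\dots)\,q+(-\zeta^{13}+\dots)\,q^2+\dots,
\]
and the coefficients of $q^3$ and $q^4$ have degree at most $15$ and $17$ in $\zeta$. By (\ref{range}), the non-zero singular coefficients are therefore
\[
C(24,\pm10)=1,\qquad C(5,\pm 9)=-5,\qquad C(17,\pm13)=-1.
\]
They belong to the admissible triples $(3,6,1)$, $(5,5,1)$ and $(1,5,2)$. Thus $\Psi(\phi)$ is a rational function on $\calA_{19}$ which vanishes on a Hilbert modular surface for $\Q(\sqrt6)$ and has its poles on Hilbert modular surfaces for $\Q(\sqrt5)$ and $\Q(\sqrt{17})$. By Lemma \ref{level}, a complete curve passes through the general point of $\calV(1,19)$.

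\end{document}
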